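\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\E}{{\cal E}}
\newcommand{\Oh}{{\cal O}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\begin{center}
{\LARGE Exact Gravity of\\[2mm] Revolving Circular Cosmic Strings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}
\begin{center}{\large\bf Abstract}\end{center}

\noindent
The full, non-linear Einstein equations are solved for an infinitely thin circular string held open by a null flux of energy revolving along it. Spacetime is asymptotically flat. Away from the ring it is empty and analytic, with no struts and no closed time-like curves. The ring is a conical singularity, and its deficit angle is obtained in closed form as a function of $GM^2/|J|$, where $M$ is the mass and $J$ the angular momentum. These solutions are proved to be the only self-supporting rings whose metric functions are no more singular than in the weak-field theory. In this class, pure string matter is never in equilibrium, and the possible deficit angles are exactly $0<\delta\psi<3\pi/4$. At the upper end, the multipole moments tend to those of the extreme Kerr metric.

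\medskip
\noindent PACS numbers: 04.20.Jb, 11.27.+d

\section{Introduction}

A straight cosmic string of linear energy density $\mu$ removes a wedge of angle $\delta\psi=8\pi G\mu$ from the surrounding space \cite{VIL}. Frolov, Israel, and Unruh assumed the same deficit for a circular string at a moment of time symmetry \cite{FIU}. Hughes, McManus, and Vandyck derived it from the linearised field equations for a ring held open by external stresses \cite{HMV}.

McManus and Vandyck (MV) then allowed the ring to revolve \cite{MV}. For a ring of radius $a$, rest-energy density $\mu_0$, tension $-k_0$, and angular velocity $\omega$, they found
\begin{equation}
\delta\psi=4\pi G(\mu_0-k_0) \label{mv}
\end{equation}
at first order in $G$, whatever the value of $\omega$. The ring supports itself when $(\omega a)^2=-k_0/\mu_0$, which excludes string matter, $k_0=-\mu_0$. As MV pointed out, this condition ignores the gravity of the ring, and they left open whether that gravity could change the conclusion.

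More recently, Putra and Ramadhan \cite{PR} treated a ring supported by a null current, known as a chiral vorton \cite{VORTON}, again at first order. Beyond that order, there are numerical solutions for thick vortons \cite{KRS} and for tori of collisionless matter, the thinnest of which are consistent with (\ref{mv}) \cite{AAL}. The exact static solution of \cite{SB} has stresses spread through space and is not asymptotically flat. Other non-linear rings are built on wormholes, either in Einstein-Maxwell theory \cite{CLEMENT} or, with negative tension, in vacuum \cite{VOLKOV}. We know of no exact solution for an isolated, self-supporting conical ring of positive tension in otherwise empty space.

Here we construct such a solution, with no restriction on the strength of the field. Its angular deficit is
\begin{equation}
\delta\psi=\arcsin\frac{GM^2}{|J|}+\frac1\pi\left(\arcsin\frac{GM^2}{|J|}\right)^2 . \label{main}
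\end{equation}
We calculate its source, for which (\ref{mv}) holds exactly, and obtain the equilibrium condition to all orders in $G$. We then prove that no other self-supporting ring has singularities of the type met in \cite{MV}. This answers the question of MV within that class.

Locally, the metric belongs to the over-extreme continuation of the generalised Tomimatsu-Sato family \cite{TS}, which Cosgrove and Dale reduced to ordinary differential equations \cite{COS}. We rederive that reduction in variables suited to a ring. What is new is the choice of parameters that closes spacetime around the ring, the proof of global regularity, the source and its deficit, and the uniqueness.

The speed of light is 1, the signature is $(-,+,+,+)$, and the field equations are $G_{\mu\nu}=8\pi G\,T_{\mu\nu}$. Indices $c,d$ run over $t,\phi$, and indices $i,k$ over $r,z$.

\section{The Stress-Energy Tensor}

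Let us resolve the source of \cite{MV}, without external stresses, along the two null covectors $\ell_\pm=dt\mp a\,d\phi$ of the flat background. This gives
\begin{gather}
T^c{}_d=\left(-\mu\,\delta^c_d+\Phi_+\,\ell_+^c\ell_{+d}+\Phi_-\,\ell_-^c\ell_{-d}\right)\delta(r-a)\,\delta(z), \label{split}\\
\mu\equiv\tfrac12(\mu_0-k_0),\qquad
\Phi_\pm\equiv\tfrac14(\mu_0+k_0)\,\frac{1\pm\omega a}{1\mp\omega a}.
\end{gather}
A revolving ring is thus string matter of density $\mu$ together with two opposite null fluxes, and (\ref{mv}) states that $\delta\psi=8\pi G\mu$.

For a self-supporting ring, $\Phi_\pm=\mu_0(1\pm\omega a)^2/4$, so that $\Phi_++\Phi_-=\mu$. These quantities remain finite as $\omega a\to1$. The limit has $\Phi_+=\mu$ and $\Phi_-=0$. It differs from pure string matter, for which both fluxes vanish, and it is the source used in \cite{PR}.

The exact solution will turn out to have a source of this limiting form, namely
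\begin{equation}
\sqrt{-g}\;T^c{}_d=a\left(-\mu\,\delta^c_d+\Phi\,\ell^c\ell_d\right)\delta(r-a)\,\delta(z), \label{source}
\end{equation}
with all other components zero and
\begin{equation}
\ell_d\,dx^d=dt-\Omega^{-1}d\phi,\qquad
\ell^c\,\p_c=-(a\Omega)^{-1}(\p_t+\Omega\,\p_\phi). \label{ell}
\end{equation}
The constant $\Omega$ is the angular velocity of the flux.

Line sources cannot be prescribed freely in the non-linear theory \cite{GT}. We therefore solve the vacuum equations around the ring first, and derive (\ref{source}) from the metric in Section 4.

\section{The Metric and Field Equations}

The line element used in \cite{MV} is
\begin{equation}
ds^2=-e^{2\nu}dt^2+e^{2\zeta-2\nu}r^2(d\phi-A\,dt)^2+e^{2\eta-2\nu}(dr^2+dz^2). \label{metric}
\end{equation}
We take $\zeta=0$, which is shown in Section 5 to involve no loss of generality. With $\gamma\equiv\eta-\nu$, the metric can be rearranged as
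\begin{align}
ds^2&=-f\,(dt-W d\phi)^2+f^{-1}r^2d\phi^2+e^{2\gamma}(dr^2+dz^2) \nonumber\\
&=-f\,\ell^2-2r\,\ell\,d\phi+e^{2\gamma}(dr^2+dz^2), \label{null}
\end{align}
where $\ell\equiv dt-K\,d\phi$ and $K\equiv W+r/f$. The last form has $\sqrt{-g}=re^{2\gamma}$ and remains regular where $f$ changes sign.

We introduce toroidal coordinates $\sigma,\psi$ through
\begin{equation}
z+ir=ia\coth(\xi/2),\qquad \xi\equiv\sigma+i\psi .
\end{equation}
The axis is $\sigma=0$, the ring is $\sigma=\infty$, and spatial infinity is $\xi=0$. The equatorial plane is $\psi=0$ outside the ring and $\psi=\pi$ inside it. Let
\begin{equation}
h\equiv\frac1{2\sinh\sigma},\qquad H\equiv\tfrac12\coth\sigma,\qquad \lambda\equiv\arg\sinh(\xi/2).
\end{equation}
The identity $\frac12\coth(\xi/2)=H+he^{-2i\lambda}$ implies
\begin{equation}
\lambda_\sigma=-h\sin2\lambda,\qquad \lambda_\psi=H+h\cos2\lambda,\qquad r_\xi/r=-he^{-2i\lambda}. \label{lam}
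\end{equation}
For $\sigma>0$, the angle $\lambda$ increases strictly from $0$ to $\pi/2$ as $\psi$ goes from $0$ to $\pi$.

In terms of the Ernst potential $\E=f+i\chi$, the vacuum equations are \cite{ERNST}
\begin{gather}
f\left[(r\E_\xi)_{\bar\xi}+(r\E_{\bar\xi})_\xi\right]=2r\,\E_\xi\,\E_{\bar\xi}, \label{ernst}\\
W_\xi=\frac{ir\chi_\xi}{f^2},\qquad
\p_\xi\ln(fe^{2\gamma})=\frac{r}{r_\xi}\,\frac{\E_\xi\,\p_\xi\bar\E}{2f^2}. \label{quad}
\end{gather}
Equation (\ref{ernst}) guarantees that (\ref{quad}) is integrable.

To solve them, let $u,v,q$ be real functions of $\sigma$ satisfying
\begin{equation}
u'=-(q+H)u+hv,\qquad v'=(q-H)v+hu,\qquad q'=v^2-u^2 . \label{ode}
\end{equation}
Differentiation shows that
\begin{equation}
\beta^2\equiv q^2-u^2-v^2-2uv\cosh\sigma \label{first}
\end{equation}
is constant. We form the one-form $P\equiv ue^{-i\lambda}d\xi+ve^{i\lambda}d\bar\xi$, and define a real phase $\alpha$ and the potential $\E$ by
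\begin{equation}
d\alpha=q\,d\psi+\im\Pi,\qquad d\ln f=-\re\Pi,\qquad d\E=-f\,\Pi, \label{pfaff}
\end{equation}
where $\Pi\equiv e^{-i\alpha}P$.

These definitions are consistent. Indeed, let ${\cal D}\equiv d-iq\,d\psi$, so that ${\cal D}_\xi=\p_\xi-q/2$ and ${\cal D}_{\bar\xi}=\p_{\bar\xi}+q/2$. By (\ref{lam}) and (\ref{ode}), the components of $P$ obey
\begin{equation}
{\cal D}_{\bar\xi}(ue^{-i\lambda})={\cal D}_\xi(ve^{i\lambda})=\tfrac12h\,(ue^{i\lambda}+ve^{-i\lambda}). \label{DP}
\end{equation}
Hence ${\cal D}P=0$. Using the equation for $\alpha$, we obtain
\[
d\Pi=i\re\Pi\wedge\im\Pi=i(u^2-v^2)\,d\sigma\wedge d\psi .
\]
The integrability condition for $\alpha$ is therefore the third of (\ref{ode}), and both $\re\Pi$ and $f\Pi$ are closed.

Moreover, $d\ln(fe^{-i\alpha})=d\E/f-iq\,d\psi$, which turns (\ref{ernst}) into
\[
{\cal D}_{\bar\xi}(rue^{-i\lambda})+{\cal D}_\xi(rve^{i\lambda})=0 .
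\]
This holds by (\ref{lam}) and (\ref{DP}). Every solution of (\ref{ode}) thus yields a local vacuum metric. By (\ref{quad}), $fe^{2\gamma}$ depends on $\sigma$ alone, with
\begin{equation}
[\ln(fe^{2\gamma})]'=-uv/h. \label{gam}
\end{equation}

We now fix $\beta$ in the interval $\frac12<\beta<1$ and choose the initial data
\begin{equation}
u(0)=v(0)=\frac m2,\quad q(0)=-j,\qquad
m\equiv-\beta\cot\pi\beta,\quad j\equiv\frac{\beta}{\sin\pi\beta}. \label{data}
\end{equation}
Here $0<m<j$ and $j^2-m^2=\beta^2$, in agreement with (\ref{first}). For $U\equiv u+v$ and $V\equiv u-v$, the initial-value problem reads
\begin{gather}
U'=-qV-\tfrac12U\tanh(\sigma/2),\qquad q'=-UV, \label{UV}\\
V=-\frac1{\sinh(\sigma/2)}\int_0^\sigma qU\sinh(\sigma'/2)\,d\sigma'. \nonumber
\end{gather}
Picard iteration converges in a small complex disc about $\sigma=0$. It gives an analytic solution with $U$ and $q$ even and $V$ odd. Until the end of this section, $\sigma$ is confined to that disc.

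On $\psi=0$, equation (\ref{pfaff}) gives $\alpha_\sigma=-U\sin\alpha$, so we may set $\alpha=0$ there. To examine spatial infinity, put $z+ir=Re^{i\theta}$. Both
\[
\xi=2ia\,R^{-1}e^{-i\theta}+O(R^{-3})\qquad\text{and}\qquad \lambda=\tfrac\pi2-\theta+O(R^{-2})
\]
are analytic in $(1/R,\theta)$, and hence so are $\alpha$ and $\E$. We normalise $\E$ to 1 at infinity. Radial integration of (\ref{pfaff}) gives $\alpha=-2ja\cos\theta/R+O(R^{-2})$, and then
\begin{equation}
f=1-\frac{2ma}R+O(R^{-2}),\qquad \chi=-\frac{2mja^2\cos\theta}{R^2}+O(R^{-3}).
\end{equation}

Across the axis, the reflection $\sigma\to-\sigma$ exchanges $u$ and $v$ and sends $\lambda$ to $\pi-\lambda$. It leaves $P$ unchanged, so $f$, $W$, and $\gamma$ are analytic and even in $r$. By (\ref{quad}) and (\ref{gam}), we can choose $W=0$ and $fe^{2\gamma}=1$ on the whole axis $0<\psi<2\pi$. The axis is then regular, and $W=-2mja^2\sin^2\theta/R+O(R^{-2})$. The metric is asymptotically flat, with
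\begin{equation}
GM=ma,\qquad GJ=mja^2,\qquad GM^2/J=-\cos\pi\beta . \label{MJ}
\end{equation}

It remains to check that the metric is single-valued on a circuit around the ring. This is where (\ref{data}) is needed. On the axis, $\lambda=\pi/2$ and $\alpha_\psi=-j-m\sin\alpha$. For $0<\psi\le\pi$, the solution of (\ref{pfaff}) there is
\begin{equation}
\tan\frac\alpha2=-\frac j{m+\beta\cot(\beta\psi/2)},\qquad
\E=1-\frac{2m}{m-ij+\beta\cot(\beta\psi/2)}. \label{axis}
\end{equation}
The data (\ref{data}) satisfy $j-m=\beta\cot(\pi\beta/2)$, so that $\alpha=-\pi/2$ and $\chi=-m/j$ at the centre of the ring. These two values persist along $\psi=\pi$, where $\alpha_\sigma=-V\cos\alpha$ and $\chi_\sigma=fV\cos\alpha$. Consequently,
\begin{equation}
\Theta\equiv\alpha+\lambda=0\qquad\text{on both }\psi=0\text{ and }\psi=\pi. \label{close}
\end{equation}

Reflection in either line, combined with $\Theta\to-\Theta$ and $d\E\to d\bar\E$, preserves (\ref{pfaff}). Thus $\Theta$ is odd, and $f$, $W$, $\gamma$ are even, about both lines. All four functions have period $2\pi$ in $\psi$, and the metric is analytic across the equatorial plane. No membrane or radial stress is present.

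\section{Angular Deficit}

To reach the ring we must cross an ergosurface, at which $u$ has a pole. (The regularity of such surfaces is discussed in general in \cite{CGMS}. Here it can be exhibited directly.) We pass to the variables $y,p,b,Z,F$ defined by
\begin{equation}
\begin{gathered}
y\equiv1/u,\qquad p\equiv u\,(q+u+H),\qquad b\equiv u\,(h-v),\\
yZ\equiv\tan(\Theta/2),\qquad yF\equiv f ,
\end{gathered}
\end{equation}
so that $v=h-yb$. We also use the abbreviations
\[
n\equiv yp,\qquad x\equiv n-hvy,\qquad S\equiv2-y\,[\,n+(h+v)\cos2\lambda\,].
\]
Equations (\ref{ode}) and (\ref{first}) become
\begin{gather}
y'=-1+xy,\qquad p'=-xp-(v+2h)b,\qquad b'=-vp-(x+2H)b, \label{reg}\\
2b\cosh\sigma=\beta^2-(n-H)^2+v^2+2p . \label{first2}
\end{gather}

By (\ref{lam}), the first of (\ref{pfaff}) is equivalent to
\begin{align*}
\Theta_\psi&=n+h\cos2\lambda-u(1-\cos\Theta)-v\cos(2\lambda-\Theta),\\
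\Theta_\sigma&=-h\sin2\lambda-u\sin\Theta+v\sin(2\lambda-\Theta).
\end{align*}
Substituting $\Theta=2\arctan(yZ)$, we find
\begin{align}
2Z_\psi&=p+b\cos2\lambda-2vZ\sin2\lambda-SZ^2, \label{Zpsi}\\
2Z_\sigma&=-[\,b+y(h+v)Z^2\,]\sin2\lambda-2(x+v\cos2\lambda)Z . \label{Zsig}
\end{align}
The metric functions follow from (\ref{pfaff}), (\ref{gam}), and the relation $K_\xi=r_\xi/f-r\,\p_\xi\bar\E/f^2$. With $D\equiv1+y^2Z^2$, they satisfy
\begin{align}
(\ln F)_\sigma&=2yZ^2/D-x-v\cos(2\lambda-\Theta), \label{Fs}\\
(\ln F)_\psi&=-2Z/D-v\sin(2\lambda-\Theta),\\
K_r+iK_z&=\frac{h-ve^{i\Theta}}{hf}=\frac1{hF}\left[b+\frac{2vZ(yZ-i)}D\right], \label{K}\\
[\ln(Fe^{2\gamma})]'&=b/h-x . \label{gam2}
\end{align}
None of the final expressions is singular at $y=0$.

Appendix A proves that $y,p,b,Z$ stay finite for all $\sigma>0$ and that $y$ has a single zero $\sigma_e$. The metric (\ref{null}) is therefore analytic everywhere off the ring. The vacuum equations and the periodicity in $\psi$, known for small $\sigma$, hold throughout by analyticity. The ergoregion is the solid torus $\sigma>\sigma_e$. The appendix also shows that there are no closed causal curves.

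Let $\Oh$ denote any quantity which, as $\sigma\to\infty$, is $O(e^{-(1-\varepsilon)\sigma})$ for every $\varepsilon>0$, uniformly in $\psi$. The estimates obtained in Appendix A are
\begin{equation}
v,\,x,\,Z=\Oh,\qquad y=\sigma_*-\sigma+\Oh,\qquad b/h=\kappa+\Oh, \label{est}
\end{equation}
where $\sigma_*$ is a constant and $\kappa\equiv\beta^2-\frac14$. Inserting them in (\ref{Fs})--(\ref{gam2}), we see that $F$ tends to a constant $F_0>0$, that $K_r$ and $K_z$ are bounded, and that
\begin{equation}
f=-F_0(\sigma-\sigma_*)+\Oh,\qquad K=K_0+\Oh,\qquad 2\gamma=\kappa\sigma+{\rm const}+\Oh . \label{near}
\end{equation}
These relations may be differentiated once with respect to $\sigma$ or $\psi$. Furthermore, $d\E=-Fe^{-i\Theta}(d\xi+yve^{2i\lambda}d\bar\xi)$ gives $\chi_\psi\to-F_0$. Since $\chi$ drops by $m/j$ between $\psi=0$ and $\psi=\pi$,
\begin{equation}
\pi F_0=m/j=GM^2/J. \label{F0}
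\end{equation}

Near the ring, $dr^2+dz^2=4a^2e^{-2\sigma}(1+\Oh)(d\sigma^2+d\psi^2)$. In terms of a radius $\varrho$ proportional to $e^{-(1-\kappa/2)\sigma}$, the metric at constant $t$ and $\phi$ is
\begin{equation}
(1+\Oh)\left[d\varrho^2+(1-\kappa/2)^2\varrho^2d\psi^2\right].
\end{equation}
The ring is thus a conical singularity at finite distance, with angular deficit
\begin{equation}
\delta\psi=\pi\kappa=\pi\left(\beta^2-\tfrac14\right). \label{def}
\end{equation}
By (\ref{MJ}), $\pi(\beta-\frac12)=\arcsin(GM^2/J)$, and (\ref{main}) follows. The only other singular term in (\ref{null}) is $F_0\,\sigma\,\ell^2$, which has the logarithmic profile of the field of a straight beam of light \cite{BONNOR}.

We can now identify the source. Let $({\cal J}_i)^c{}_d\equiv g^{cc'}\p_ig_{c'd}$. For any metric of the form (\ref{null}), the Ricci tensor is given by
\begin{align}
\sqrt{-g}\,R^c{}_d&=-\tfrac12\,\p_i(r{\cal J}_i)^c{}_d, \label{R1}\\
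\sqrt{-g}\,R^i{}_k&=-r\left[(\gamma_{rr}+\gamma_{zz})\,\delta_{ik}+(\ln r)_{;ik}+\tfrac14{\rm tr}({\cal J}_i{\cal J}_k)\right], \label{R2}
\end{align}
where the semicolon refers to the metric $e^{2\gamma}(dr^2+dz^2)$. The gradient of $f$ enters ${\cal J}_i$ only through $-f_i\,\ell^c\ell_d$, with $\ell^c\p_c=-(K\p_t+\p_\phi)/r$. As $\ell$ is null, the trace in (\ref{R2}) is at most linear in that gradient.

Let us smooth $f$, $K$, and $\gamma$ near the ring by convolution in $(r,z)$, and let the width of the kernel tend to zero. The gradients of $f$ and $\gamma$ converge in $L^{3/2}$, while $f$, $K$, and the gradient of $K$ converge in every $L^s$ with $s<\infty$. By H\"older's inequality, ${\cal J}_i$ and the last two terms of (\ref{R2}) converge in $L^1$. Hence (\ref{R1}) and (\ref{R2}) converge as distributions, independently of the kernel. This limit is our definition of the source.

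The limit vanishes off the ring, so only the fluxes of $r{\cal J}_i$ and $\gamma_i$ through a small circle contribute. By (\ref{near}), $r{\cal J}_\sigma\to aF_0\,\ell^c\ell_d$ and $\gamma_\sigma\to\kappa/2$. Therefore
\begin{equation}
\begin{aligned}
\sqrt{-g}\,R^c{}_d&=\pi aF_0\,\ell^c\ell_d\;\delta(r-a)\,\delta(z),\\
\sqrt{-g}\,R^i{}_k&=\pi a\kappa\,\delta^i_k\;\delta(r-a)\,\delta(z).
\end{aligned}
\end{equation}
The transverse components of the Einstein tensor cancel, and we obtain (\ref{source}) and (\ref{ell}) with $\Omega=1/K_0$ and
\begin{equation}
8\pi G\mu=\delta\psi,\qquad 8\pi G\Phi=\pi F_0=GM^2/J . \label{muPhi}
\end{equation}

To find $K_0$, we use the conserved current $r({\cal J}_i)^t{}_t$. Its flux is $2\pi F_0K_0$ out of the ring, zero through the axis, and $4GM$ through a large semicircle. With (\ref{F0}), this yields
\begin{equation}
\Omega=\frac M{2J}=\frac{\sin\pi\beta}{2\beta a}. \label{Om}
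\end{equation}

For a given $\mu$, the angular velocity takes every positive value as $a$ varies, while the deficit remains $8\pi G\mu$. The weak-field law (\ref{mv}) is thus exact for these rings. (Equation (\ref{main}) involves only the vacuum geometry and does not depend on how $\mu$ is defined.)

\section{Self-supporting Ring}

We now ask whether any other thin ring can support itself. Consider a metric (\ref{metric}) which is smooth and empty away from the ring $r=a$, $z=0$, with a regular axis, and such that
\begin{enumerate}
\item[(i)] $\nu,\zeta,A\to0$ and $|\nabla A|=O(R^{-4})$ at infinity;
\item[(ii)] $\zeta$, $\nu_\sigma$, $\nu_\psi$, $\eta_\sigma$, and $\eta_\psi$ are bounded near the ring.
\end{enumerate}
Here $\nabla$ refers to flat three-space. Condition (ii) lets $\nu$ and $\eta$ grow linearly in $\sigma$, as they do in \cite{MV}. We assume no equation of state, no equatorial symmetry, and nothing about $A$ near the ring. The solutions of Section 4 belong to this class, by (\ref{near}) and because $g_{\phi\phi}>0$ off the axis.

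In vacuum, $re^\zeta$ is harmonic in the half-plane $r>0$. By (ii), its singularity at the ring is removable. A positive harmonic function vanishing on $r=0$ is a multiple of $r$, so $\zeta=0$. The remaining equations are
\begin{gather}
\nabla^2\nu=\tfrac12r^2e^{-4\nu}|\nabla A|^2,\qquad \nabla\cdot(r^2e^{-4\nu}\nabla A)=0, \label{nuA}\\
\eta_\xi\,r_\xi/r=\nu_\xi^2-\tfrac14r^2e^{-4\nu}A_\xi^2 . \label{eta}
\end{gather}
The left side of (\ref{eta}) is $O(e^{-\sigma})$, by (\ref{lam}) and (ii). Comparing the moduli of the two terms on the right, we get
\begin{equation}
\tfrac14r^2e^{-4\nu}(A_\sigma^2+A_\psi^2)=\nu_\sigma^2+\nu_\psi^2+O(e^{-\sigma}). \label{conf}
\end{equation}
The first of (\ref{nuA}) then becomes
\[
(r\nu_\sigma)_\sigma+(r\nu_\psi)_\psi=2r\,(\nu_\sigma^2+\nu_\psi^2)+O(e^{-\sigma}).
\]
Since $r\nu_\sigma$ is bounded, integration shows that both sides of (\ref{conf}) are integrable over $\sigma\ge1$, $0\le\psi\le2\pi$.

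Next, we use the comparison method of black-hole uniqueness theory \cite{MAZUR}. Define
\[
X\equiv r^2e^{-2\nu},\qquad dY\equiv r^3e^{-4\nu}(A_z\,dr-A_r\,dz).
\]
Equations (\ref{nuA}) state that $(X,Y)$ is a harmonic map into the hyperbolic plane with metric $(dX^2+dY^2)/X^2$. The function $Y$ is constant on the axis. Its period around the ring, with a suitable orientation, is $8GJ$, this being the Komar integral for $J$.

By (\ref{conf}), the derivative of this map with respect to $(\sigma,\psi)$ is bounded and square-integrable for $\sigma\ge1$. It is therefore square-integrable along some line of constant $\psi$. By the Cauchy-Schwarz inequality, the image of that line has length $O(\sqrt\sigma)$. It follows that, for all $0\le\psi\le2\pi$, the point $(X,Y)$ stays within a distance $O(\sqrt\sigma)$ of a fixed point.

Now take two solutions with the same $a$ and $J$. The difference $Y_1-Y_2$ is single-valued and can be made to vanish on the axis. The hyperbolic distance $\Delta$ between the maps is given by
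\begin{equation}
\cosh\Delta=1+\frac{(X_1-X_2)^2+(Y_1-Y_2)^2}{2X_1X_2}.
\end{equation}
The distance between two harmonic maps into the hyperbolic plane is subharmonic \cite{SY}. Near the axis, $Y_1-Y_2=O(r^4)$, so $\Delta$ is locally bounded and extends subharmonically across it. At large $R$, condition (i) gives $Y_1-Y_2=O(\sin^4\theta)$, whence $\Delta\to0$. Near the ring, $\Delta=O(\sqrt\sigma)$.

The potential $N>0$ of a uniform Newtonian ring grows linearly in $\sigma$. The maximum principle therefore gives $\Delta\le\varepsilon N$ for every $\varepsilon>0$, so $\Delta=0$. The two solutions have the same $\nu$ and $A$. By (\ref{eta}) and the regularity of the axis, they also have the same $\eta$.

Finally, $GJ/a^2=-\beta^2\cos\pi\beta/\sin^2\pi\beta$ increases from $0$ to $\infty$ on $\frac12<\beta<1$. Our family thus contains exactly one member for each $a>0$ and $J>0$. We have proved that {\em every solution satisfying (i) and (ii) is either flat spacetime ($J=0$) or, up to $\phi\to-\phi$, one of the rings constructed above}.

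By (\ref{MJ}), (\ref{def}), and (\ref{muPhi}), the exact equilibrium condition in this class is
\begin{equation}
\frac{GM^2}{|J|}=8\pi G\Phi=-\cos\left(\frac\pi2\sqrt{1+32G\mu}\right),\qquad 0<G\mu<\frac3{32}. \label{equil}
\end{equation}
The flux $\Phi$ never vanishes. Hence pure string matter cannot support itself, even when its gravity is fully included. Nor is there ever an opposite flux. The weak-field rings with $|\omega a|<1$ can therefore have exact counterparts only if they are given a finite thickness or a singularity violating (ii).

For small $G\mu$, our formulae reduce to $\Phi=\mu$, $\Omega a=1$, $M=4\pi a\mu$, and $J=Ma/2$, in agreement with Section 2 and with \cite{PR}. The next order is
\begin{equation}
M^2=8\pi\mu|J|\left[1-8G\mu+O(G^2\mu^2)\right]. \label{regge}
\end{equation}
This correction admits an independent check, which is not part of the proof. At lowest order, the binding energy of a stationary source is
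\[
-G\iint\frac{T^{\mu\nu}T'_{\mu\nu}-\frac12TT'}{|{\bf x}-{\bf x}'|}\,d^3x\,d^3x'
=-2\pi Ga^2\int_0^{2\pi}\frac{2\mu^2(1-\cos\phi)}{2a\sin(\phi/2)}\,d\phi .
\]
This equals $-16\pi Ga\mu^2=-4G\mu M$, which is the shift of $M$ at fixed $J$ given by (\ref{regge}).

At the other end of the family, let $G\mu\to3/32$ with $M$ fixed. Then $\beta\to1$, $\delta\psi\to3\pi/4$, $a\to0$, $J\to GM^2$, and $\Omega\to1/(2GM)$. On the upper axis $\psi=2\arctan(a/z)$, so that (\ref{axis}) tends, order by order in $1/z$, to
\begin{equation}
\E=1-\frac{2GM}{z+GM-iGM}.
\end{equation}
This is the axis potential of the extreme Kerr metric. The coefficients of this expansion determine the multipole moments \cite{FHP}, all of which therefore tend to their extreme Kerr values.

\section{Conclusion}

We have constructed a two-parameter family of exact, asymptotically flat spacetimes, each containing one self-supporting circular string. The metric is determined by the ordinary differential equations (\ref{ode}), a Riccati equation, and quadratures. The relations between its physical parameters are elementary:
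\begin{equation}
\delta\psi=8\pi G\mu=\pi\left(\beta^2-\tfrac14\right),\qquad
\frac{GM^2}{|J|}=-\cos\pi\beta,\qquad M=2\Omega J,
\end{equation}
with $\frac12<\beta<1$. The straight-string value of the deficit, found at first order in \cite{MV,PR}, is exact for these rings. The equilibrium condition, in contrast, is changed by gravity, and has no solution once $G\mu$ reaches $3/32$.

The family contains every self-supporting ring that satisfies conditions (i) and (ii). We have not treated externally supported rings, cores of finite thickness, or stability.

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}.}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{Global Behaviour of the Solution}

By symmetry, it suffices to consider $0\le\psi\le\pi$, where $\sin2\lambda\ge0$. For small $\sigma>0$, the functions $y$, $v$, and $b$ are positive. Also, $\alpha$ is uniformly close to its axis values, which lie in $[-\pi/2,0]$. Thus $|\Theta|<\pi$ and $Z$ is finite.

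We continue $y,p,b,Z$ by (\ref{reg}) and (\ref{Zsig}) to the largest interval of $\sigma$ on which they are finite for all $\psi$. On this interval, (\ref{Zpsi}) holds by analyticity, and $Z=0$ at $\psi=0$ and $\psi=\pi$. The original equations hold wherever $y\ne0$.

We first show that
\begin{equation}
|p|<b,\qquad Z\ge0 . \label{A1}
\end{equation}
At fixed $\sigma$, equation (\ref{Zpsi}) has the form $2Z_\psi=p+b\cos2\lambda-BZ$, with $B$ continuous. With a positive integrating factor $I$, it gives
\begin{equation}
2IZ=\int_0^\psi I\,(p+b\cos2\lambda)\,d\psi' . \label{A2}
\end{equation}
This integral vanishes at $\psi=\pi$. The functions $p$ and $b$ cannot vanish together, because (\ref{reg}) is linear and homogeneous in them once $x$ and $v$ are regarded as given. Hence $p+b\cos2\lambda$ must change sign, which means $|p|<|b|$. In particular, $b$ never vanishes and stays positive. The integrand in (\ref{A2}) is then first positive and afterwards negative, so $Z\ge0$.

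At any zero of $y$ we have $y'=-1$, so there is at most one such zero. Consider first the range $y>0$. There $v$ stays positive, since $v'=hu>0$ wherever $v=0$. By (\ref{A1}), $0<v<h$ and $|n|<h-v$. Equations (\ref{reg}) and (\ref{Zsig}) give
\begin{equation}
y'\le-1+hy,\qquad Z_\sigma\le(|x|+v)\,Z .
\end{equation}
On finite intervals away from $\sigma=0$, we thus obtain bounds on $y$, then on $x$, then on $p$, $b$, and $Z$. The solution cannot break down while $y\ge0$. Since $h$ is integrable at infinity, the first inequality forces $y$ to vanish at a finite $\sigma_e$.

For $\sigma>\sigma_e$ we have $u<0$, and (\ref{A1}) becomes
\begin{equation}
|q+u+H|<v-h . \label{A4}
\end{equation}
We claim that $U=u+v<0$ throughout this range. This is true just beyond $\sigma_e$, where $u$ is large and negative. At a first zero of $U$, equation (\ref{UV}) would give $0\le U'=2qv$, and so $q\ge0$. For that value of $\sigma$, (\ref{pfaff}) reads
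\[
\alpha_\psi=q+V\cos\lambda\cos\alpha .
\]
When $q\ge0$, a solution starting from $\alpha=0$ can never reach $-\pi/2$. But $\alpha=2\arctan(yZ)-\lambda$ runs from $0$ to $-\pi/2$, a contradiction.

Thus $h<v<|u|$, and $q'<0$. From (\ref{A4}),
\begin{equation}
0<|u|-v<q+\tfrac12\tanh(\sigma/2),\qquad q+\tfrac12\coth(\sigma/2)<|u|+v . \label{A5}
\end{equation}
The decreasing function $q$ is therefore bounded below by $-\frac12$. The equations for $u$ and $v$ are linear once $q$ is given, so $u$ and $v$ cannot diverge at any finite $\sigma>\sigma_e$. Since $|y|<1/h$, neither can $y$, $p$, or $b$.

Moreover, $n>h-v$ implies $S>2-2|y|v>0$. Equation (\ref{Zpsi}) then gives $Z_\psi\le b$, so that
\begin{equation}
0\le Z\le\pi b . \label{A6}
\end{equation}
The solution therefore exists for all $\sigma>0$.

We next derive (\ref{est}). By (\ref{A5}), $q$ and $U$ are bounded at large $\sigma$. The first integral (\ref{first}) can be written as
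\[
2|u|\,v\,(\cosh\sigma-1)=\beta^2-q^2+U^2 ,
\]
whence $v^2<|u|v=O(e^{-\sigma})$. As $q$ converges, $u^2-v^2$ is integrable at infinity, and so is $u^2$. Thus $|u|+v\to0$ along some sequence. The second of (\ref{A5}) now shows that $q\to-\frac12$.

Since $u<0$, we have $v'\le(q-\frac12)v$, and therefore $v=\Oh$. From $|n|<v-h$ and $|y|v<1$ we get $|x|<v$, so $n$ and $x$ are also $\Oh$. The equation $y'=-1+xy$ gives first $y=O(\sigma)$ and then $y=\sigma_*-\sigma+\Oh$. Consequently $b=(v-h)/|y|$ is $\Oh$, and by (\ref{A1}) and (\ref{A6}) so are $p$ and $Z$. Finally, (\ref{first2}) yields
\[
b/h=2b\sinh\sigma=\beta^2-\tfrac14+\Oh ,
\]
which completes the proof of (\ref{est}).

It remains to examine the sign of $g_{\phi\phi}=K(2r-fK)$. By (\ref{K}) and (\ref{A1}), $K_z\le0$ for $z\ge0$, and $K_r>0$ outside the ergoregion. From any point with $r>0$ and $z\ge0$, move upwards until the ergoregion lies entirely below, and then inwards to the axis, where $K=0$. The function $K$ does not increase on the first leg and strictly decreases on the second. Hence $K>0$.

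Outside the ergoregion, (\ref{quad}) implies $\p_i(r^{-1}f^2\p_iW)=0$. The function $W=K-r/f$ vanishes on the axis and at infinity, and tends to $-\infty$ at the ergosurface. By the maximum principle $W\le0$, that is, $fK\le r$. The same inequality is immediate where $f\le0$. Therefore, off the axis,
\begin{equation}
g_{\phi\phi}\ge rK>0,\qquad g^{tt}=-g_{\phi\phi}/r^2<0 ,
\end{equation}
while $g^{tt}=-1/f<0$ on the axis. The coordinate $t$ is a time function everywhere, and spacetime contains no closed causal curve.

\end{document}
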